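# RATIONAL ISOMORPHISMS OVER LOCAL-GLOBAL RINGS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a regular domain, not necessarily local, with $1/2\in R$. Assume that $R$ contains a field, or is essentially of finite type over $\mathbb Z$, or is local. We prove that two rationally isomorphic Azumaya algebras with involution over $R$ become isomorphic over every local-global $R$-algebra. For regular domains containing any field we prove the same for torsors under all reductive group schemes. In particular, on a smooth quasi-projective variety over a number field, a rationally trivial torsor is trivial on one Zariski open set containing all the rational points.

## Introduction

Let $R$ be a regular domain with fraction field $K$, and suppose that two Azumaya algebras with involution over $R$ become isomorphic over $K$. Panin [P1] proved that they are isomorphic if $R$ is local and contains a field of characteristic not $2$. For general $R$ this fails, already because of line bundles. How far can the hypothesis "local" be relaxed?

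A ring $B$ is *local-global*, or an *LG-ring*, if every polynomial over $B$, in any number of variables, that takes a nonzero value over each residue field $B/\mathfrak m$ takes an invertible value over $B$. Semilocal rings are LG-rings. So are many rings with infinitely many maximal ideals, such as the Nagata ring $R(T)$ of any ring $R$.

We show that the two algebras become isomorphic over every $R$-algebra which is an LG-ring. In particular, rationally similar quadratic spaces become similar there. Geometrically, over a discretely valued field, a neighbourhood of finitely many points can be replaced by a neighbourhood of all points of bounded degree.

Panin's theorem is a case of the Grothendieck–Serre conjecture. For regular semilocal rings containing a field the conjecture was proved by Fedorov and Panin [FP], [P2]. After work of Česnavičius and Fedorov [ČF], Liu [L] proved it for unramified rings. Tursunbaev [T] proved that rationally isometric quadratic spaces are isometric over all regular semilocal domains containing $1/2$. Our theorem includes ramified local rings, but that case is a short step from his method; the main point here is the passage beyond semilocal rings. Gille and Neher [GN] extended the structure theory of reductive groups to LG-rings. I know of no earlier Grothendieck–Serre theorem for arbitrary reductive groups over such rings.

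This passage is not formal, because local isomorphisms need not patch over an LG-ring. For instance, the semilocal ring of two smooth curves at two common points has a nontrivial étale double cover which is Zariski locally trivial.

The statement one would like covers all regular domains, all reductive groups and all LG-algebras. It contains the full Grothendieck–Serre conjecture, and we do not prove it. We prove it for regular domains containing a field. In mixed characteristic we treat only algebras with involution, with $2$ invertible.

Section 1 states the results and reduces the main theorem to a Descent Lemma (§3) and a Moving Lemma (§4). Section 2 concerns LG-rings and rational points. Arbitrary reductive groups are treated in §§5–7.

## §1. Rationally isomorphic algebras with involution are isomorphic over LG-rings

As in [P1], an Azumaya algebra with involution $(A,\sigma)$ over $R$ is Azumaya over its centre $Z$. Either $Z=R$, or $Z$ is quadratic étale with $Z^\sigma=R$. Consider the condition

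$(*)$ $R$ is a filtered direct limit of regular finitely generated $\mathbb Z[1/2]$-algebras.

A regular domain containing $1/2$ satisfies $(*)$ if it contains a field [Po1], if it is local [Po2], or if it is essentially of finite type over $\mathbb Z$ (the regular locus of a model is open).

**1.1. Theorem (Main).** *Let $R$ be a regular domain satisfying $(*)$, with fraction field $K$. Let $(A_1,\sigma_1)$ and $(A_2,\sigma_2)$ be Azumaya algebras with involution over $R$ that are isomorphic over $K$. Then they are isomorphic over every $R$-algebra $B$ which is an LG-ring.*

**1.2. Theorem.** *Let $R$ be a regular domain containing a field, $G$ a reductive $R$-group scheme, and $E$ a $G$-torsor with $E(K)\ne\emptyset$. Then $E(B)\neq\emptyset$ for every $R$-algebra $B$ which is an LG-ring.*

By twisting, $H^1(R,G)\to H^1(K,G)$ is therefore injective for every regular LG-domain $R$ containing a field.

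**1.3. Corollary.** *Let $k$ be a field with a nontrivial discrete valuation, for example an infinite finitely generated field. Let $X$ be a regular integral quasi-projective $k$-scheme and $m\ge1$. A rationally trivial torsor under a reductive $X$-group scheme is trivial on an open set containing all closed points of degree $\le m$. If $\operatorname{char}k\ne2$, two rationally isomorphic Azumaya algebras with involution on $X$ are isomorphic on such an open set.*

*Remark.* The corollary fails for $k=\mathbb R$ and $k=\mathbb C$, already for $X=\mathbb P^1$ and $m=1$. Give $\operatorname{End}(\mathcal O\oplus\mathcal O(1))$ the involution adjoint to the hyperbolic form with values in $\mathcal O(1)$. It is rationally isomorphic to $M_2$ with the hyperbolic involution. An isomorphism on an open set $U\supset X(k)$ would make $\mathcal O(1)$ a square in $\operatorname{Pic}U$, which is $\mathbb Z$ or $\mathbb Z/2$ with generator $\mathcal O(1)$.

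### Reduction to two lemmas

The algebras and an isomorphism $\varphi$ over some $R[1/h]$, $h\neq0$, descend to a member of the direct system in $(*)$. Taking the appropriate connected component, we may assume that $R$ is finitely generated over $\mathbb Z[1/2]$.

Since $R$ is normal, $\varphi$ identifies the two centres with one ring $Z$. Since $Z$ is regular, its Brauer group injects into that of $Z\otimes K$. Thus $A_1$ and $A_2$ are Brauer equivalent over $Z$. They also have the same degree and type.

The scheme $I$ of $Z$-linear isomorphisms of algebras with involution is a torsor under $\operatorname{Aut}_Z(A_1,\sigma_1)$. Let $G$ be the identity component of this group. The scheme $I/G$ is finite étale, so $\varphi$ determines an $R$-point of it. The preimage $E\subset I$ of this point is a $G$-torsor with a $K$-point.

The group $G$ has a smooth projective equivariant compactification with geometrically connected fibres, in which it is fibrewise dense. If $G$ is adjoint semisimple, take the wonderful compactification [Li]. Otherwise $\sigma_1$ is orthogonal of degree $2$, so $G=R_{C/R}\mathbb G_m/\mathbb G_m$ with $C$ quadratic étale, and we take the projective line $\mathbb P(C)$. Twisting by $E$ gives a compactification $Q\supset E$ with the same properties. It is projective because the anticanonical bundle is relatively ample.

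By the Moving Lemma 4.1, $E$ has a point in a finite étale algebra of odd rank over some Nagata ring $R(T_1,\dots,T_r)$. By the Descent Lemma 3.1(a), there is a $Z$-linear isomorphism over $R(T_1,\dots,T_r)$, hence over $B(T_1,\dots,T_r)$. Applying 3.1(b) $r$ times gives one over $B$. This reduces Theorem 1.1 to the two lemmas. ∎

## §2. LG-rings

We use the following facts from [EG]. A module-finite algebra over an LG-ring is an LG-ring. Finitely generated projective modules of constant rank over an LG-ring are free.

A polynomial is *primitive* if its coefficients generate the unit ideal. A ring *has many units* if every primitive polynomial takes an invertible value. Such a ring is an LG-ring with infinite residue fields. It suffices to test polynomials in one variable, since a substitution $x_i=x^{N_i}$ can be chosen to preserve the set of coefficients.

For a nonempty finite set $T$ of variables, the Nagata ring $R(T)$ is obtained from $R[T]$ by inverting the primitive polynomials. Its maximal ideals are the $\mathfrak mR(T)$ with $\mathfrak m$ maximal in $R$, and $R(T)(T')=R(T,T')$. The same substitution shows that it has many units.

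**2.1. Lemma.** *Let $B$ be an LG-ring and $W\subset\mathbb A^N_B$ an open set having a rational point over every residue field $B/\mathfrak m$. Then $W(B)\neq\emptyset$. If $B$ has many units, it is enough that $W$ have nonempty fibres.*

*Proof.* For each $\mathfrak m$ choose $g$ in the ideal of the complement of $W$, and $b\in B^N$, with $g(b)\notin\mathfrak m$. Finitely many of these values, say $g_1(b_1),\dots,g_s(b_s)$, generate $B$. Then $\sum y_jg_j(x)$ takes a nonzero value over each residue field, so it takes an invertible value. The corresponding $x$ lies in $W(B)$. ∎

**2.2. Proposition.** *Let $k,X,m$ be as in 1.3, and let $\Sigma$ be the set of closed points of degree $\le m$. Then $\Sigma$ lies in an affine open set $\operatorname{Spec}R$. The ring $B$ obtained from $R$ by inverting all functions without zeros on $\Sigma$ has many units.*

*Proof.* Let $\pi\in k$ have valuation $1$. For each $x\in\Sigma$ extend the valuation to a valuation $w$ of $k(x)$. Its values lie in $\frac1{m!}\mathbb Z$. Given $n$, put $M=(n+1)\,m!$. If $y_0,\dots,y_n\in k(x)$ are not all zero, the finite values
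$$w(\pi^iy_i^M)\in i+(n+1)\mathbb Z$$
are distinct integers. The index giving the least of them also minimizes $w(y_i)$.

Let $\bar X$ be a projective closure of $X$. Choose forms $g_0,\dots,g_n$ of one positive degree whose common zero set on $\bar X$ is $\bar X\setminus X$. The form $\sum\pi^ig_i^M$ has no zero on $\Sigma$. Its nonvanishing locus is the required affine open set.

Now let $f\in B[T]$ be primitive, of degree at most $n$. We may assume $f\in R[T]$; its coefficients have no common zero on $\Sigma$. Put $c_i=\pi^i$ and $y_i=f(c_i)$ for $0\le i\le n$. Then $f=\sum y_jL_j$, where $L_j\in k[T]$ are the Lagrange polynomials. So the $y_j$ have no common zero on $\Sigma$. Choose $N\geq 1$ such that all coefficients of all $L_j$ have valuation $>-N$, and set
$$e_i=(\pi^iy_i^M)^N,\qquad t=\frac{\sum c_ie_i}{\sum e_i}.$$
At $x\in\Sigma$, let $i$ minimize $w(e_i)$. Then $w(e_j)\ge w(e_i)+N$ for $j\ne i$. Hence the denominator is nonzero at $x$, and $w(t-c_i)\ge N$. It follows that
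$$f(t)-y_i=\sum_j y_j\bigl(L_j(t)-L_j(c_i)\bigr)$$
has valuation greater than $w(y_i)$ at $x$. Thus $t\in B$ and $f(t)$ has no zero on $\Sigma$, so $f(t)\in B^*$. ∎

Corollary 1.3 follows by applying Theorems 1.1 and 1.2 to this $B$ and clearing denominators.

## §3. A Descent Lemma

Let $B$ be an LG-ring containing $1/2$. Let $(A_1,\sigma_1)$ and $(A_2,\sigma_2)$ have the same constant degree, the same type and the same centre $Z$, and be Brauer equivalent over $Z$. In this section isomorphisms are $Z$-linear. The argument adapts the odd degree descent of Bayer-Fluckiger and Lenstra [BL], which rests on Scharlau's transfer.

**3.1. Theorem (Descent Lemma).** *The two algebras with involution are isomorphic in each of the following cases.*

(a) *$B$ has many units, and they become isomorphic over a finite étale $B$-algebra of constant odd rank.*

(b) *They become isomorphic over $B(T)$, for one variable $T$.*

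*Proof. Step 1: passage to hermitian forms.* Write $A_2=\operatorname{End}_{A_1}(P)$. The $B$-modules $P$ and $A_1$ are free of the same rank, and $P\cong A_1$ as an $A_1$-module over each residue field. Apply the LG property to the determinant of $y\mapsto py$, a polynomial in $p\in P$. This gives $P\cong A_1$, so we may assume $A_1=A_2=A$.

Since $\operatorname{Pic}Z=0$, we have $\sigma_2(y)=\alpha^{-1}\sigma_1(y)\alpha$ for a unit $\alpha$, and $\sigma_1(\alpha)=\lambda\alpha$ with $\lambda\in Z$, $\lambda\bar\lambda=1$. If $Z=B$, then $\lambda=1$ because the types agree. Otherwise $\{z\in Z: z=\lambda\bar z\}$ is an invertible $B$-module, hence free. Multiplying $\alpha$ by a generator, we may again assume $\lambda=1$.

Let $C$ be a $B$-algebra which is an LG-ring. All $Z\otimes C$-automorphisms of $A\otimes C$ are inner. Hence the two involutions are isomorphic over $C$ if and only if
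$$\sigma_1(g)\,\alpha\, g=a\quad\text{for some } g\in(A\otimes C)^*,\ a\in C^*.$$
This says that the hermitian spaces $\langle\alpha\rangle$ and $\langle a\rangle$ are isometric over $C$.

*Step 2: a norm.* Suppose that $B'=B[x]$ is free of rank $n=2l+1$, that $x$ is a unit, and that $\langle\alpha\rangle\cong\langle x\rangle$ over $B'$. We claim that $\langle\alpha\rangle\cong\langle N(x)\rangle$ over $B$.

Define the linear form $s:B'\to B$ by $s(1)=1$ and $s(x^i)=0$ for $0<i<n$. Then $s(x^n)=N(x)$ is a unit. So $s(xuv)$ and $s(uv)$ are unimodular bilinear forms on $B'$.

For $s(uv)$, the span of $x,\dots,x^l$ is totally isotropic, and its orthogonal complement modulo itself is $\langle1\rangle$. For $s(xuv)$, the span of $1,\dots,x^{l-1}$ is totally isotropic, and the corresponding quotient is $\langle N(x)\rangle$.

Transferring the given isometry along $s$, we obtain a hermitian space $V$ over $A$ with totally isotropic summands $L,L'\cong A^l$ such that
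$$L^\perp/L\cong\langle\alpha\rangle,\qquad L'^\perp/L'\cong\langle N(x)\rangle.$$
Their rank is less than half that of $V$. So the summands of this rank correspond to the parabolic subgroups of one type in $U(V)^0$. Parabolic subgroups of the same type in a reductive group over an LG-ring are conjugate by a rational element [GN]. Thus an isometry of $V$ carries $L$ to $L'$, and the claim follows.

*Step 3: case (a).* Let $B'$ be the given algebra, of rank $n$, with $\langle\alpha\rangle\cong\langle a\rangle$ over $B'$. The condition that $x=ac^2$ be a unit generating $B'$ is open in $c\in B'$. It holds for general $c$ on every geometric fibre, because $B'$ is étale. Apply Lemma 2.1 and Step 2.

*Step 4: case (b).* We have $\langle\alpha\rangle\cong\langle a\rangle$ over $B[T,1/f]$, with $f$ primitive and $a$ a unit of this ring. Fix an odd prime $n>\deg f$. Consider pairs $(P,c)$, with $P$ monic of degree $n$ and $\deg c<n$. Impose the open condition that $fc$ be invertible in $B'=B[T]/(P)$ and that $x=ac^2$ generate $B'$.

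Over an infinite residue field, take $P$ with distinct rational roots at which $f\neq0$, and take $c$ general. Over $\mathbb F_q$, take $P$ irreducible. The square class of $a$ in $\mathbb F_{q^n}^*$ has $(q^n-1)/2>q$ elements. So it contains an element outside $\mathbb F_q$, which is a generator since $n$ is prime. Lemma 2.1 and Step 2 finish the proof. ∎

## §4. A Moving Lemma

The construction below is that of Tursunbaev [T, Lemma 2.1], who develops one of Panin and Pimenov [PP]. We check that it needs no semilocal hypothesis and that it avoids a prescribed boundary.

**4.1. Theorem (Moving Lemma).** *Let $R$ be a regular domain finitely generated over $\mathbb Z[1/2]$. Let $Q$ be a smooth projective $R$-scheme with geometrically connected fibres and $Q(K)\neq\emptyset$. Let $E\subset Q$ be open and fibrewise dense. Then $E$ has a point in a finite étale algebra of odd rank over some $R(T_1,\dots,T_r)$.*

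*Proof.* Gabber's theorem [IT, Theorems 2.1 and 2.4] says that an integral separated scheme of finite type over $\mathbb Z[1/2]$ has a projective alteration of odd degree with regular source. Apply it to the closure of a $K$-point of $Q$. With $B=R$ we obtain:

$(\dagger)$ a regular integral projective $B$-scheme $Y$ with a $B$-morphism to $Q_B$, whose generic fibre is finite of odd degree $d$.

Let $e$ be the largest dimension of a closed fibre of $Y$. We construct another instance of $(\dagger)$, over a Nagata ring of $B$, with $e$ replaced by at most $\max(0,e-1)$.

Embed $Y$ in $M=Q_B\times\mathbb P^N$, with $N\ge2$, and let $c$ be the relative dimension of $M$. Both schemes are regular, and the conormal bundle has rank $c$, as one sees at the generic point of $Y$. The blow-up $M'$ of $M$ along $Y$ is regular and integral. Its exceptional divisor $D$ is a $\mathbb P^{c-1}$-bundle over $Y$. Hence the closed fibres of $M'$ have dimension at most $\max(c,e+c-1)$.

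For a large even integer $m$, the bundle $\mathcal L=\mathcal O_M(m)(-D)$ embeds $M'$ in a projective space with coordinates $X_j$. Take new variables $T'=(T_{ij})$, $1\le i\le c$. Define $Y_1\subset M'_{B(T')}$ by the $c$ equations $\sum_jT_{ij}X_j=0$.

Over $B[T']$ these equations define a vector bundle over $M'$. The scheme $Y_1$ is a localization of it, so $Y_1$ is regular, and integral if nonempty. Its generic fibre is a generic linear section, finite of degree
$$\mathcal L^c=m^c\,\mathcal O_M(1)^c-d,$$
where the intersection numbers are taken on generic fibres. This degree is odd. All maximal ideals of $B(T')$ are extended from $B$. So *every* closed fibre of $Y_1$ is a generic linear section of a closed fibre of $M'$, and has dimension at most $\max(0,e-1)$.

After finitely many steps $e=0$. Perform one more step. In each closed fibre, $D$ and the preimage of $Q\setminus E$ now have dimension less than $c$, so $Y_1$ misses them. By Bertini's theorem, its $c$ equations are transversal on the smooth scheme $M'\setminus D=M\setminus Y$ at all points of the closed fibres. Since $Y_1$ is proper, it is finite étale and maps into $E$. ∎

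Theorem 1.1 is now proved.

## §5. Three lemmas

The remaining sections prove Theorem 1.2. The plan is that of [FP]: Quillen's trick, an equating lemma as in [OP] and [P1], and patching on the projective line. The difference is that every choice is made in a single affine space over the base, so that Lemma 2.1 applies.

Let $F$ be a field. We use Bertini's theorem in the following form. Over an algebraically closed field, let $V\subset\mathbb P^N$ be smooth and locally closed, and let $\theta\in V$. For $j\le\dim V$, any $j$ general quadrics through $\theta$ cut $V$ transversally, and they miss a given closed set of dimension $<j$ not containing $\theta$. Indeed, these quadrics define an immersion of $\mathbb P^N\setminus\theta$ and generate the cotangent space at $\theta$. The same holds with no prescribed point.

**5.1. Lemma (Presentation Lemma).** *Let $X$ be a smooth integral affine $F$-scheme of dimension $d\ge1$ and $X_0\subsetneq X$ a closed subscheme. Let $B$ be a noetherian $F$-algebra with many units and $\Delta\subset X_B$ the graph of a $B$-point. There is a closed subscheme $C\subset X_B$ containing $\Delta$ such that $Z=(C\cap X_{0,B})\cup\Delta$ is finite over $B$, and $C$ is smooth of relative dimension $1$ along $Z$.*

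*Proof.* Embed $X$ as a closed subscheme of $\mathbb A^N\subset\mathbb P^N$. The boundary $\bar X_0\setminus X_0$ has dimension $<d-1$. The $(d-1)$-tuples of quadrics vanishing on $\Delta$ form an affine space over $B$.

Require that their common zeros on $\bar X_{0,B}\cup\Delta$ lie in $X_B$, and that the quadrics be transversal on $X_B$ at those points. This condition is open, by properness. It holds somewhere on each geometric fibre, by Bertini. Choose a $B$-point by Lemma 2.1, and let $C\subset X_B$ be the common zero scheme. Then $Z$ is proper and affine over $B$, hence finite. ∎

**5.2. Lemma (Equating Lemma).** *Let $B$ be as in 5.1, $C$ an affine $B$-scheme of finite type, and $Z\subset C$ a closed subscheme finite over $B$. Let $P_1,P_2$ be torsors on $C$ under a smooth affine $F$-group $H$. There is an affine $C$-scheme $\tilde C$ of finite type on which $P_1\cong P_2$, such that $\tilde C\to C$ is étale along the preimage $\tilde Z$ of $Z$, and $\tilde Z\to Z$ is finite and surjective.*

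*Given a section $\Delta$ of $Z$ and an isomorphism $\theta:\Delta^*P_1\to\Delta^*P_2$, we can arrange that $\Delta$ lifts to a section of $\tilde Z$ along which the isomorphism is $\theta$.*

*Proof.* Choose $H\subset SL_n$ and put $r=\dim H$. Then $I=\operatorname{Isom}(P_1,P_2)$ is closed in the vector bundle $W=\operatorname{Hom}(V_1,V_2)$, where $V_i$ is associated with $P_i$. Twist the closure of $H$ in $\mathbb P(M_n\oplus F)$. This gives a compactification $\bar I\subset\mathbb P(W\oplus\mathcal O)$ of $I$ whose boundary has fibres of dimension $<r$.

Consider the functions of degree $\le2$ on $W$, required to vanish at $\theta$ if $\theta$ is given. Their restrictions over $Z$ form a finite $B$-module. Choose finitely many functions whose restrictions generate it. The $r$-tuples of linear combinations of these are parametrized by an affine space over $B$.

Require that, over $Z$, the common zeros of the tuple on $\bar I$ lie in $I$ and be transversal. This condition is open, since $\bar I_Z$ is proper over $B$. On a geometric fibre, $Z$ has finitely many points. The quadrics at these points can be prescribed independently, subject only to vanishing at $\theta$, because evaluation at $\theta$ is a split surjection onto $B$. So Bertini's theorem and Lemma 2.1 give a suitable tuple.

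Let $\tilde C\subset I$ be its zero scheme. It is étale over $C$ along $\tilde Z$ by the Jacobian criterion. The map $\tilde Z\to Z$ is proper and affine. It is surjective because $r$ hypersurfaces meet on a projective scheme of dimension $r$. ∎

**5.3. Lemma (Patching Lemma).** *Let $G$ be reductive over a ring $B$. Let $\tilde C$ be an affine $B$-scheme of finite presentation, smooth of relative dimension $1$ along a $B$-finite closed subscheme $\tilde Z$ with finitely generated ideal $J$. Suppose that $t\in\mathcal O(\tilde C)$ generates the $B$-algebra $\mathcal O(\tilde C)/J^2$. Let $E'$ be a $G$-torsor on $\tilde C$, trivial off $\tilde Z$. Then there is a $G$-torsor on $\mathbb P^1_B$, trivial off $t(\tilde Z)$, whose pullback to $\tilde Z$ is $E'|_{\tilde Z}$.*

*Proof.* The map $t:\tilde C\to\mathbb A^1_B$ is étale along $\tilde Z$ and is a closed immersion on $\tilde Z$. So $\tilde Z$ is open in $t^{-1}(t(\tilde Z))$. A suitable open neighbourhood of $\tilde Z$ and the open set $\mathbb P^1_B\setminus t(\tilde Z)$ thus form an elementary Nisnevich covering. Glue $E'$ to the trivial torsor. ∎

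## §6. Torsors on the projective line

Let $R$ be a smooth domain over a prime field $F$, and $G$ a reductive $R$-group with split form $G_0$. Since $R$ is normal, the $\operatorname{Out}(G_0)$-torsor of $G$ reduces to a finite subgroup $\Gamma$ [SGA3, X, 5.16]. Thus $G$ is the twist of $G_0$ by a torsor $P$ under the smooth affine $F$-group $H=G_0^{ad}\rtimes\Gamma$.

Apply 5.2 with $C=Z=\operatorname{Spec}R(T)$ to $P$ and the trivial torsor. We find a primitive $f\in R[T]$ and a finite étale cover $Y_0$ of $\operatorname{Spec}R[T,1/f]$, of degree $D\ge1$, which splits $G$.

We use three known facts.

1. For a $G$-torsor on $\mathbb P^1_S$, the points of $S$ with trivial geometric fibre form an open set. Over that set the torsor is pulled back from the base [ČF, Proposition 3.1].
2. Over a field, a rationally trivial $G$-torsor on $\mathbb P^1$ is induced from $\mathcal O(1)$ by a cocharacter $\mu$ [G]. The class of $\mu$ in the algebraic fundamental group $\pi_1(G)$ is the *degree* of the torsor.
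3. On a smooth affine curve, a rationally trivial torsor under a quasi-split simply connected semisimple group is trivial [H].

For semilocal rings the next result is due to Panin and Stavrova, and to Česnavičius and Fedorov; see [ČF, Theorem 3.5]. The power maps and the modifications along an étale divisor come from those proofs and from [FP].

**6.1. Theorem (Constancy Lemma).** *Let $B$ be an $R$-algebra which is an LG-ring. Let $\mathcal E$ be a $G$-torsor on $\mathbb P^1_B$, trivial outside a finitely presented $B$-finite closed subscheme $Z\subset\mathbb A^1_B$. Then $\mathcal E|_0$ is trivial.*

*Proof.* The data are defined over a finitely generated $R$-subalgebra $B_0\subset B$, which we enlarge when needed.

*Step 1: degree zero.* The induced torsor under the torus $G/G^{der}$ has a degree $\delta:\mathbb G_m\to G/G^{der}$, defined over $B_0$. Some multiple $N\delta$ lifts to a cocharacter $\lambda$ of the radical of $G$. Pull $\mathcal E$ back along $t\mapsto t^N$, and twist by the central torsor $\lambda_*\mathcal O(-1)$. On each geometric fibre the degree now lies in the finite group $\pi_1(G^{der})$. A further power map kills it.

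These operations do not change the fibres at $0$ and $\infty$. So we may assume that $\mathcal E$ has degree zero on all geometric fibres, is trivial at $\infty$, and is trivial on $\mathbb A^1\setminus Z$.

*Step 2: an étale divisor.* We seek a finite étale $Y\subset\mathbb A^1_B$ of positive rank, disjoint from $Z\cup\{0\}$, which splits $G$. Fix a large $n$. Choose a monic separable $p\in B[T]$ of degree $n$, prime to $f$. Let $Y$ be the pullback of $Y_0$ to $B[T]/(p)$, and choose $y\in\mathcal O(Y)$ embedding $Y$ in $\mathbb A^1\setminus(Z\cup\{0\})$.

Write $y$ as a combination of the $T^i\eta_j$, $i<n$, for fixed module generators $\eta_j$ of $\mathcal O(Y_0)$. The admissible pairs $(p,y)$ then form an open subset of an affine space. It has nonempty fibres, hence points over infinite residue fields.

Over a finite residue field take $p$ irreducible. Then $Y$ has at most $D$ points, all of degree $\ge n$. For $n$ large, independently of the finite field, $\mathbb A^1\setminus(Z\cup\{0\})$ has at least $D$ points of each degree $\ge n$. So $y$ exists in this case too, and Lemma 2.1 provides $Y$ over $B$.

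*Step 3: a family of modifications.* The completion of $\mathbb A^1$ along $Y$ has ring $\mathcal O(Y)[[z]]$, where $z=t-y$. Over it $G$ is split and $\mathcal E$ has a section $e$. For $g\in G(\mathcal O(Y)((z)))$, formal gluing gives a torsor $\mathcal E_g$ which equals $\mathcal E$ off $Y$ and is trivialized along $Y$ by $eg$.

Let $x_\alpha$ be the root subgroups, with the roots in a fixed order. Consider the elements
$$g=\prod_{i=1}^{m}\prod_\alpha x_\alpha\Bigl(\sum_{|j|\le m}a_{i\alpha j}z^j\Bigr),\qquad a_{i\alpha j}\in\mathcal O(Y).$$
Since $\mathcal O(Y)$ is a free module, they are parametrized by an affine space over $B_0$. Let $W_m$ be the open subset where $\mathcal E_g$ has trivial geometric fibre; it is open by fact 1. Adding zero coefficients maps $W_m$ into $W_{m+1}$.

Let $B_0\to k$ be a point with $k$ finite or algebraically closed. We claim that $W_m(k)\ne\emptyset$ for large $m$. The group $G_k$ is quasi-split. By fact 2 and Step 1, $\mathcal E_k$ is induced by a cocharacter that lifts to the simply connected cover $G^{sc}_k$ of $G^{der}_k$. Thus it is induced from a Zariski locally trivial $G^{sc}_k$-torsor.

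Pick $y_0\in Y_k$, with residue field $\kappa$. By fact 3, the latter torsor is trivial off $y_0$. Let $G^+\subset G(\kappa((z)))$ be the normal subgroup generated by the root subgroups. It is the image of $G^{sc}(\kappa((z)))$, since $G_\kappa$ is split. Hence $\mathcal E_k$ has a section $\tau$ off $y_0$ such that
$$\tau=e\gamma_0\gamma,\qquad \gamma_0\in G(\kappa[[z]]),\quad\gamma\in G^+.$$
Take $g=\gamma_0\gamma\gamma_0^{-1}\in G^+$ at $y_0$, and $g=1$ at the other points of $Y_k$. Then $\tau=eg\gamma_0$ extends to a section of $\mathcal E_g$.

Write $g$ as a product of root elements, and truncate their Laurent series at a high order. This does not change the coset $gG(\kappa[[z]])$. The claim follows.

*Step 4: conclusion.* The images of the $W_m$ in $\operatorname{Spec}B_0$ are open, increase with $m$, and cover. So some $W_m$ has nonempty fibres. Its complement is defined by polynomials of degree at most some $q$. Thus it has a rational point over every point $B_0\to k$ with $|k|>q$.

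There are only finitely many points of $B_0$ with values in fields of at most $q$ elements. Increasing $m$ takes care of them, by the claim. Lemma 2.1 now gives $g\in W_m(B)$. By fact 1, $\mathcal E_g$ is pulled back from $B$, and therefore
$$\mathcal E|_0\cong\mathcal E_g|_0\cong\mathcal E_g|_\infty\cong\mathcal E|_\infty$$
is trivial. ∎

## §7. Proof of Theorem 1.2

By Popescu's theorem [Po1], $R$ is a filtered direct limit of smooth algebras over its prime field $F$. The group, the torsor and a section over some $R[1/h]$ descend to one of them. So we may assume that $X=\operatorname{Spec}R$ is smooth and integral over $F$, and that $E$ is trivial off a proper closed subscheme $X_0$. We may also assume $\dim X\ge1$. Keep the torsor $P$ of §6.

*The case $B=R(T)$.* Lemma 5.1, applied to the canonical $B$-point, gives $\Delta\subset Z\subset C$ and a projection $\rho:C\to X$. Apply Lemma 5.2 to $\rho^*P$ and the constant torsor $P_B\times_BC$, with $\theta$ the identity. We obtain $\tilde\Delta\subset\tilde Z\subset\tilde C$ and an identification of $\rho^*G$ with $G_B$ over $\tilde C$, equal to the identity on $\tilde\Delta$. The pullback of $E$ thus becomes a $G_B$-torsor, trivial off $\tilde Z$ and equal to $E_B$ on $\tilde\Delta$.

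Let $J$ be the ideal of $\tilde Z$. The elements of $\mathcal O(\tilde C)/J^2$ vanishing on $\tilde\Delta$ form a finite $B$-module, which we parametrize by an affine space. Generating $\mathcal O(\tilde C)/J^2$ as an algebra is an open condition on such an element. It holds for a general one on each geometric fibre, because a finite subscheme of a smooth curve over an algebraically closed field embeds in $\mathbb A^1$.

Lemma 2.1 gives such a $t$. Lemma 5.3 then gives a torsor on $\mathbb P^1_B$, trivial off $t(\tilde Z)$, whose fibre at $0$ is $E_B$. By the Constancy Lemma, $E_B$ is trivial.

*The general case.* We now know that $E$ is trivial over $R[T,1/f]$ for some primitive $f$. Let $B$ be any $R$-algebra which is an LG-ring. If its residue fields are infinite, $f$ takes an invertible value and we are done. To allow finite residue fields we pass to a cover, following an idea of [P2].

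Let $Z\subset\mathbb P^1_B$ be the divisor defined by $Tf(T)$, homogenized to degree $d=\deg f+2$. It is finite locally free and contains $\Delta=\{T=0\}$. The constant torsor $E$ is trivial off $Z$. Let $Z_2=2Z$ and fix a large $n>d$. By Lemma 2.1 there is a divisor of degree $n$ disjoint from $Z$; over a finite residue field take an irreducible one. Its complement $C$ is an affine neighbourhood of $Z$.

Consider pairs $(p,t)$, where

- $p\in\mathcal O(Z_2)[s]$ is monic of degree $n+1$, and $p(0)$ vanishes on $\Delta$;
- $t\in\mathcal O(Z_2)[s]/(p)$ vanishes on the section $\tilde\Delta=\{T=s=0\}$.

They form an affine space over $B$. Impose the open condition that $p$ be separable and that $t$ generate $\mathcal O(Z_2)[s]/(p)$ over $B$. It holds for a general pair over an infinite residue field.

Over a finite residue field, choose $p$ irreducible at every point of $Z$ other than $\Delta$, and equal to $s$ times an irreducible polynomial at $\Delta$. The resulting finite scheme consists of $\tilde\Delta$ and at most $d$ other points, each of degree $\ge n$. Its local rings are truncated polynomial rings over their residue fields. For large $n$ it therefore embeds in $\mathbb A^1$, with $\tilde\Delta$ mapping to $0$.

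So Lemma 2.1 gives $(p,t)$ over $B$. Lift $p$ to a monic polynomial over $\mathcal O(C)$, put $\tilde C=\operatorname{Spec}\mathcal O(C)[s]/(p)$, and lift $t$. Apply Lemma 5.3 to the constant torsor $E_{\tilde C}$, which is trivial off the preimage of $Z$. The Constancy Lemma shows that $E_B$ is trivial. This proves Theorem 1.2. ∎
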